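\documentclass[a4paper,USenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,xspace}
\nolinenumbers
\hideLIPIcs

\newcommand{\mypara}[1]{\medskip\noindent{\sf\textbf{#1}}}
\newcommand{\mysmallpara}[1]{\medskip\noindent{\emph{#1}}}
\newcommand{\etal}{\emph{et al.}\xspace}
\newcommand{\G}{\mathcal{G}}
\newcommand{\myH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ig}{\G^{\times}}
\newcommand{\bd}{\partial}

\title{Clique-Based Separators from Three Paths}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{Separators, intersection graphs}

\begin{document}
\maketitle

\begin{abstract}
De~Berg, Kisfaludi-Bak, Monemizadeh and Theocharous showed that several kinds of
geometric graphs on $n$ nodes can be split in a balanced way by deleting cliques of small
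total weight, where a clique $C$ weighs $\log(|C|+1)$. Their bounds on the weight are
\begin{itemize}
\item $O(\sqrt n)$ for map graphs;
\item $O(n^{2/3}\log n)$ for pseudo-disks, and $O(\sqrt n\log n)$ for polygonal
      pseudo-disks with $O(n)$ vertices;
\item $O(n^{2/3}\log n)$ for geodesic disks in a simple polygon;
\item $O(\sqrt n+r\log(n/r))$ for visibility-restricted unit-disk graphs in a polygon
      with $r\leq n/2$ reflex vertices.
\end{itemize}
We derive all of these from one elementary construction, which consists of a shortest-path
layering and a winding-number count. The proofs need no gadgets, no perturbation of geodesic
disks, and no centerpoints. The bound for geodesic disks turns out to hold in polygons with
holes as well.
\end{abstract}

\section{Introduction}
Lipton and Tarjan~\cite{LT} proved the Planar Separator Theorem by making two cuts, one along
levels of a breadth-first search and one along paths of the search tree. The cuts remove
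$O(\sqrt n)$ of the $n$ nodes,\footnote{Graphs have \emph{nodes} and \emph{arcs}, while
geometric objects have \emph{vertices} and \emph{edges}. Logarithms are binary.}
and they form a \emph{balanced separator}: no remaining component has more than $\delta n$
nodes, for a constant $\delta<1$. Djidjev~\cite{Dj} extended the theorem to nodes with costs.
For string graphs with $m$ arcs, Fox and Pach~\cite{FP} conjectured a bound of $O(\sqrt m)$,
and Matou\v{s}ek~\cite{Mat} came within a logarithmic factor. Lee's proof of the
conjecture~\cite{Lee} was later found to have a gap, and Davies~\etal~\cite{DRSW} recently
gave a complete proof using multicommodity flows and metric embeddings.

The intersection graph $\ig(F)$ of a set $F$ of $n$ objects may be dense, and then such bounds
say little. De~Berg~\etal~\cite{BBKMZ} therefore proposed \emph{clique-based separators}.
These are balanced separators that come partitioned into cliques. The \emph{size} of such a
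separator is the number of cliques, and its \emph{weight} is the sum of $\log(|C|+1)$ over the
cliques~$C$. Small weight leads to subexponential algorithms for problems such as
\textsc{Maximum Independent Set}. Fat objects were treated in~\cite{BBKMZ}, after which
De~Berg, Kisfaludi-Bak, Monemizadeh and Theocharous~\cite{BKMT} obtained the bounds listed in
the abstract for the following classes.

\mysmallpara{Map graphs and pseudo-disk graphs.}
In both classes the objects are closed topological disks in the plane. We call $\ig(F)$ a
map graph~\cite{CGP} when their interiors are pairwise disjoint, and a pseudo-disk graph when
no two boundaries have more than two points in common.

\mysmallpara{Geodesic-disk graphs and visibility-restricted unit-disk graphs.}
Let $P$ be a polygon, possibly with holes. A geodesic disk is a closed ball in the
shortest-path metric of~$P$. The visibility-restricted unit-disk graph of a point set
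$Q\subset P$ joins $p,q\in Q$ when the segment $pq$ lies in $P$ and has length at most~1.

\medskip
Later work has mostly widened the scope. Aronov~\etal~\cite{ABT} found separators of size
$O(n^{3/4+\varepsilon})$ for geodesic disks in general planar domains, including polygons with
holes. Dallard~\etal~\cite{DMMY} considered, among other classes, map graphs on surfaces, and
Munaro~\cite{Mun} characterized the hereditary classes with clique-based separators of
strongly sublinear size.

\mypara{Our results: one construction for all four classes.}
We reprove the separator theorems of~\cite{BKMT}, with components of at most $n/2$ nodes.
The starting point is that the paths in the second cut of Lipton and Tarjan need not come from
a tree. They may cross each other freely. As we show in Section~\ref{sec:regions}, this lets
the two cuts work on overlapping regions with costs. It then remains to choose the regions and
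the costs.

For map graphs (Section~\ref{sec:map}) a logarithmic cost replaces the tree gadgets
of~\cite{BKMT}, the simple-cycle separator theorem, and the analysis of how a cycle traverses
a gadget. For pseudo-disks (Section~\ref{sec:pseudo}) we keep the greedy first step
of~\cite{BKMT}, but afterwards we only have to count intersecting pairs. As a result, geodesic
disks (Section~\ref{sec:geodesic}) no longer have to be turned into pseudo-disks, and holes
can be allowed. For polygons with holes this lowers the size bound of~\cite{ABT} to
$O(n^{2/3})$. For visibility-restricted unit-disk graphs (Section~\ref{sec:vis}) we cut the
polygon with overlapping squares. This replaces the geodesic Voronoi diagram, the centerpoint
theorem for polygons, the averaging over chords, and the separate argument for holes.

No separator theorem is used as a black box. We do quote two facts about pseudo-disks that are
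also quoted in~\cite{BKMT}: their linear union complexity and, for the polygonal case only,
the existence of planar supports. In the polygonal case the reduction to a planar graph is the
one from~\cite{BKMT}, and we claim no simplification of it.

We allow the cliques we construct to overlap, since keeping each node in just one of them
increases neither size nor weight. In running times, elementary operations on two edges
take constant time.

\section{Regions in a planar graph}\label{sec:regions}
The next lemma is well known when the paths form a tree~\cite{LT,Tho}. The proof for
arbitrary paths is a double count of the kind used for Sperner's Lemma.

\begin{lemma}\label{le:three}
Let $\myH$ be a plane triangulation whose nodes have non-negative masses, and let $o$ be a
node. For every node $x$, let $\pi_x$ be any path from $o$ to~$x$. Then there is a face $xyz$
such that no component of $\myH-(\pi_x\cup\pi_y\cup\pi_z)$ has more than half of the total mass.
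\end{lemma}
\begin{proof}
Call a component \emph{heavy} if it has more than half of the total mass, and suppose that
every face leaves a heavy component. Then for every arc $xy$ the graph
$\myH-(\pi_x\cup\pi_y)$ has a unique heavy component~$K_{xy}$. Consider the closed curve that
follows $\pi_x$, then $xy$, and then $\pi_y$ backwards. As $K_{xy}$ is connected and avoids
this curve, the curve has the same winding number $w(x,y)$ around all nodes of~$K_{xy}$.
Clearly $w(y,x)=-w(x,y)$.

Take a face $xyz$, traversed with the face on the left, and a node $v$ of its heavy component.
Then $v$ lies in $K_{xy}$, $K_{yz}$ and~$K_{zx}$. When we add the three closed curves the paths
cancel, so $w(x,y)+w(y,z)+w(z,x)$ is the winding number of the triangle $xyz$ around~$v$.
This is $0$ for a bounded face and $-1$ for the outer face, so the sum over all faces is~$-1$.
But every arc appears in this sum once in each direction, so the sum is~$0$, a contradiction.
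\end{proof}

Now let $\myH$ be any planar graph. A \emph{region} is a non-empty set of nodes that induces a
connected subgraph. Two regions \emph{overlap} if they share a node, and they \emph{touch} if
they overlap or are joined by an arc. Let $\R$ be a finite family of regions, with repetitions
allowed, and let $\G$ be the graph on $\R$ that joins touching regions. Every region $R$ has
a positive integer \emph{cost} $c(R)$ and a non-negative \emph{mass}, and the total mass is~$M$.
The \emph{length} $\ell(R)$ is the total cost of the regions that overlap~$R$, including $R$
itself. Put
\[
W:=\sum_{R\in\R}c(R)\,\ell(R)\qquad\text{and}\qquad k:=\lceil\sqrt W\rceil .
\]
In three steps we delete regions of total cost at most $11k$, such that every remaining
component of $\G$ has mass at most~$M/2$.

\mypara{Step~1: Deleting long regions.}
Delete all regions of length greater than~$k$. They cost at most $W/k\leq k$. The other
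regions keep their lengths. Discard the nodes of $\myH$ that lie in no remaining region.
If at most two nodes are left, then the remaining regions cost at most $2k$ and we finish by
deleting them. Otherwise we add arcs to make $\myH$ a triangulation. This can only add arcs
between the remaining regions in~$\G$, and it makes $\G$ connected. It creates no new overlaps.

\mypara{Step~2: Cutting along levels.}
Fix a region~$R_0$. Let $d(R)$ be the smallest total length of the regions on a path in $\G$
from $R_0$ to~$R$, both ends included, and let $I(R):=[d(R)-\ell(R),\,d(R)]$. Along a shortest
path from $R_0$ these intervals are laid end to end. If $R$ and $R'$ touch, then $I(R)$ and
$I(R')$ intersect, because $d(R')-\ell(R')\leq d(R)$ and vice versa.

For $j\in\{1,\ldots,k\}$, let $S_j$ consist of the regions whose interval contains a point of
$j+\frac12+k\mathbb Z$. A region $R$ lies in $\ell(R)$ of these $k$ sets, so one of the sets
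costs at most $W/k\leq k$. Delete that set. If no component of mass greater than $M/2$
remains, we are done. Otherwise there is exactly one such component~$K$. The intervals of its
regions have a connected union~$J$ that avoids $j+\frac12+k\mathbb Z$, so $J$ has length
at most~$k$.

\mypara{Step~3: Cutting along three paths.}
We return to $\G$ and $\myH$ as they were after Step~1, and fix a node $o\in R_0$. For every
node $x$ of~$\myH$, take a shortest path $\Pi_x$ in $\G$ from $R_0$ to a region containing~$x$.
The union of the regions on $\Pi_x$ is connected in~$\myH$, so it contains a path $\pi_x$ from
$o$ to~$x$. Place the mass of each region of $K$ on one of its nodes, and let $xyz$ be the
face given by Lemma~\ref{le:three}. Delete the regions of $K$ that contain a node of
$\pi_x\cup\pi_y\cup\pi_z$. For each component of what is left of~$K$, the union of its regions
is connected in $\myH$ and avoids the three paths. Hence its mass is at most~$M/2$.

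Every region deleted in this step overlaps a region $R$ on $\Pi_x$, $\Pi_y$ or~$\Pi_z$,
and then $I(R)$ meets~$J$. Since $\ell(R)\leq k$, all such intervals $I(R)$ lie in one
interval of length~$3k$. So on each of the three paths these regions $R$ have total length at
most~$3k$. The regions that overlap $R$ cost at most $\ell(R)$, and therefore this step costs
at most~$9k$. We have proved the following.

\begin{theorem}\label{th:regions}
There is a set $S\subseteq\R$ of cost at most $11\lceil\sqrt W\rceil$ such that every
component of $\G-S$ has mass at most~$M/2$.
\end{theorem}

We need two special cases. The first is Djidjev's theorem~\cite{Dj}, and the second is a
version with costs of the separator theorem for string graphs~\cite{Lee,DRSW}.

\begin{corollary}\label{co:two}
In each of the following graphs, with costs and masses as above, we can delete nodes of total
cost $O(\sqrt W)$ so that no component has more than half of the total mass:
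\begin{enumerate}[(i)]
\item a planar graph, where $W=\sum_v c(v)^2$;
\item the graph $\ig(F)$ of a family of compact connected objects whose boundaries form a
      finite arrangement, where $W=\sum c(f)c(g)$ over all ordered pairs $(f,g)$ with
      $f\cap g\neq\emptyset$, including those with $f=g$.
\end{enumerate}
\end{corollary}
\begin{proof}
For~(i), make each node a region. For~(ii), let $\myH$ be the incidence graph of the cells
(vertices, edges and faces) of the arrangement, which is planar. The cells contained in an
object form a region, and two such regions overlap exactly when the objects intersect.
In particular $\ig(F)$ is a subgraph of~$\G$.
\end{proof}

\mypara{Running time.}
Suppose that $\myH$ has $h$ nodes, and let $N:=\sum_R|R|$. It takes $O(h+N)$ time to find
the length and the neighbors of one region, to extract one path $\pi_x$, or to test one face.
So the construction takes $O((h+|\R|)(h+N)+W)$ time. In case~(i) it takes only $O(W)$ time.
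Indeed, here $\G=\myH$ and all distances are integers bounded by~$W$, so Dijkstra's algorithm
can use buckets. The paths $\pi_x$ then form a tree, and for a tree three paths as in
Lemma~\ref{le:three} can be found in linear time~\cite{LT,Tho}.

\section{Map graphs}\label{sec:map}
Let $\ig(F)$ be a map graph. Choose an inclusion-minimal point set $Q$ such that any two
intersecting objects share a point of~$Q$, and let $C_q$ be the clique of objects
containing~$q$. Following Chen~\etal~\cite{CGP}, let $\myH$ be the bipartite graph on
$F\cup Q$ that joins each $q\in Q$ to the objects in~$C_q$. It is planar, since the arcs
at $f$ can be drawn inside~$f$. By minimality, each $q$ is the only point of $Q$ shared by some
pair of objects. These pairs, drawn through their points, form a simple planar graph on~$F$.
Hence $|Q|\leq3n$, and $\myH$ has $\sum_q|C_q|=O(n)$ arcs.

Give each object cost~1 and mass~1, and give each $q\in Q$ cost $\lceil\log(|C_q|+1)\rceil$
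and mass~0. Then
\[
W=n+\sum_{q\in Q}\lceil\log(|C_q|+1)\rceil^2=n+O\Big(\sum_{q\in Q}|C_q|\Big)=O(n).
\]
Let $S$ be the set given by Corollary~\ref{co:two}(i). Take the clique $\{f\}$ for every object
$f\in S$ and the clique $C_q$ for every point $q\in S$. Their weight is at most the cost of~$S$,
which is $O(\sqrt n)$. Two surviving objects that intersect have a common neighbor in $\myH-S$,
so every surviving component of $\ig(F)$ has at most $n/2$ objects. If $F$ is given as a
subdivision of complexity $O(n)$, we can simply let $Q$ be its vertex set.

\begin{theorem}\label{th:map}
Every map graph on $n$ nodes has a clique-based separator of weight $O(\sqrt n)$. Given a map
of complexity $O(n)$, it can be found in $O(n)$ time.
\end{theorem}
The bound is tight. The disks of diameter~1 centered at the points of a
$\sqrt n\times\sqrt n$ unit grid define the grid graph, which has no triangles and whose
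balanced separators have $\Omega(\sqrt n)$ nodes~\cite{LT}.

\section{Pseudo-disk graphs}\label{sec:pseudo}

\mypara{Polygonal pseudo-disks.}
Here we follow~\cite{BKMT}. Let $Q$ be the set of vertices of the pseudo-disks in~$F$.
Two intersecting pseudo-disks share a point of~$Q$. Otherwise two of their edges would cross,
and each of these edges would have to leave the other pseudo-disk again, giving three common
boundary points.

Raman and Ray~\cite{RR}, extending work of Pyrga and Ray~\cite{PR}, showed that for any finite
sets $F$ of pseudo-disks and $Q$ of points there is a planar graph $\myH$ on $Q$ in which every
set $f\cap Q$ induces a connected subgraph.\footnote{They assume general position. As
in~\cite{BKMT}, this is arranged by a small perturbation.}
For our input it can be computed in $O(n^3)$ time. Give all nodes of $\myH$ cost~1, and let
each pseudo-disk put a unit of mass on one of its vertices. Apply Corollary~\ref{co:two}(i),
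and for each point of the resulting set $S$ take the clique of pseudo-disks containing it.
The points of $Q$ covered by a surviving component of $\ig(F)$ are connected in $\myH-S$,
so that component has at most $n/2$ members.

\begin{theorem}\label{th:polygonal}
For $n$ polygonal pseudo-disks with $O(n)$ vertices altogether, a clique-based separator of
size $O(\sqrt n)$ and weight $O(\sqrt n\log n)$ exists and can be found in $O(n^3)$ time.
\end{theorem}

\mypara{Arbitrary pseudo-disks.}
Let $F$ be a family as in Corollary~\ref{co:two}(ii). An intersecting pair is \emph{nested}
if one object contains the other, and \emph{proper} otherwise. Suppose that every proper pair
$\{f,g\}$ has been given a \emph{witness} point in $f\cap g$. A proper pair in a subfamily
$F'$ is \emph{exposed} in $F'$ if no third member of $F'$ contains its witness. For
$\alpha\geq1$, we call $F$ \emph{$\alpha$-sparse} if the witnesses can be chosen so that every
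subfamily $F'$ has at most $\alpha|F'|$ exposed pairs.

\begin{lemma}\label{le:sparse}
If $F$ is an $\alpha$-sparse family of $n$ objects, then $\ig(F)$ has a clique-based separator
of size $O(\sqrt\alpha\,n^{2/3})$.
\end{lemma}
\begin{proof}
Let $b:=\lceil n^{1/3}\rceil$. While some point lies in more than $b$ remaining objects, move
these objects into the separator as one clique. This happens at most $n^{2/3}$ times.

At most $bn$ nested pairs remain. We bound the number $m$ of remaining proper pairs with the
sampling argument of Clarkson and Shor~\cite{CS}. Sample each remaining object independently
with probability $p:=1/(2b)$. A proper pair is sampled and exposed with probability at least
$p^2(1-bp)=p^2/2$. Hence $mp^2/2\leq\alpha pn$, that is, $m\leq4\alpha bn$. With unit costs
and masses we thus have $W=O(\alpha bn)$. Corollary~\ref{co:two}(ii) yields
$O(\sqrt\alpha\,n^{2/3})$ further objects, which we add as singletons.
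\end{proof}

The boundaries of a proper pair of pseudo-disks meet, and we take a common boundary point as
the witness. The witnesses of the pairs exposed in $F'$ are then distinct vertices of the union
of~$F'$. Kedem~\etal~\cite{KLPS} proved that the union has $O(|F'|)$ such vertices, so
pseudo-disks are $O(1)$-sparse.

If the total complexity is $O(n)$, the large cliques are found in $O(n^3)$ time by one pass
over the $O(n^2)$ cells of the arrangement. The arrangement of the remaining objects has
$h=O(bn)$ cells, and $N\leq bh$, so the rest takes $O(b^3n^2)=O(n^3)$ time as well.

\begin{theorem}\label{th:pseudo}
The intersection graph of $n$ pseudo-disks has a clique-based separator of size $O(n^{2/3})$
and weight $O(n^{2/3}\log n)$. If their total complexity is $O(n)$, it can be found in
$O(n^3)$ time.
\end{theorem}

\begin{remark}
The bound of~\cite{BKMT} for objects (in general position) with a superadditive union
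complexity $U(n)\geq n$ follows in the same way. For $s\leq n$ we have $U(s)\leq2sU(n)/n$.
So we can take $\alpha=2U(n)/n$, which gives size $O(U(n)^{1/2}n^{1/6})=O(U(n)^{2/3})$.
If the objects have holes, call a pair nested when one contains the outer boundary of the other.
\end{remark}

\section{Geodesic disks inside a polygon}\label{sec:geodesic}
Let $P$ be a polygon, possibly with holes, and let $d$ now denote its shortest-path metric.
Let $D_i$ be the geodesic disk with center $q_i$ and radius~$r_i$. Geodesic disks are connected
and bounded by finitely many segments and circular arcs, so we only have to check sparseness.
We do this with the additively weighted Voronoi diagram of the centers.
Bousquet~\etal~\cite{BCE} use a related contraction argument for balls in graphs.

\begin{lemma}\label{le:geodesic}
Every finite family of geodesic disks in $P$ is $3$-sparse.
\end{lemma}
\begin{proof}
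Choose the witnesses arbitrarily and fix a subfamily~$F'$. Put $\varphi_i(x):=d(x,q_i)-r_i$.
We say that $D_i$ \emph{beats} $D_j$ at $x$ if $(\varphi_i(x),i)$ is lexicographically smaller
than $(\varphi_j(x),j)$. The disk of $F'$ that beats all others at $x$ \emph{owns}~$x$. Along a
shortest path to $q_i$ the function $\varphi_i$ decreases at unit speed, and no $\varphi_j$
decreases faster. So once $D_i$ beats $D_j$ on such a path, it does so until the end.

Let $\{D_i,D_j\}$ be exposed, with witness~$w$. At $w$ both disks beat every third disk
of~$F'$. Say that $D_i$ owns~$w$. Then $D_i$ owns all of a shortest path from $w$ to~$q_i$.
On a shortest path from $w$ to $q_j$ the owner is always $D_i$ or~$D_j$, and once it is $D_j$
it stays~$D_j$. Moreover $D_j$ owns~$q_j$, since otherwise $d(q_i,q_j)-r_i\leq-r_j$ and so
$D_j\subseteq D_i$. Thus $q_i$ and $q_j$ are joined by a polygonal curve that consists of a
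part owned by $D_i$ followed by a part owned by~$D_j$.

Overlay these curves, for all exposed pairs, into a plane graph that has their endpoints among
its nodes. Every node owned by $D_i$ is linked to $q_i$ through nodes owned by~$D_i$.
Contracting the nodes of each owner therefore gives a planar graph on at most $|F'|$ nodes in
which all exposed pairs are adjacent. So there are at most $3|F'|$ of them.
\end{proof}

The disks and their arrangement can be computed in polynomial time, so
Lemmas~\ref{le:sparse} and~\ref{le:geodesic} give the following.

\begin{theorem}\label{th:geodesic}
The intersection graph of $n$ geodesic disks in a polygon, with or without holes, has a
clique-based separator of size $O(n^{2/3})$ and weight $O(n^{2/3}\log n)$. It can be found in
time polynomial in $n$ and the complexity of the polygon.
\end{theorem}

\section{Visibility-restricted unit-disk graphs inside a polygon}\label{sec:vis}
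A vertex of a polygon $P$, on the outer boundary or on a hole, is \emph{reflex} if its angle
inside $P$ exceeds~$\pi$.

\begin{theorem}\label{th:vis}
Let $P$ be a polygon, possibly with holes, with at most $r$ reflex vertices, where $r\geq1$.
Let $Q$ be a set of $n$ points in~$P$, and put $\rho:=\min(r,n)$. The visibility-restricted
unit-disk graph of $Q$ has a clique-based separator of size $O(\sqrt n+\rho)$ and weight
$O(\sqrt n+\rho\log(1+n/\rho))$, which can be found in polynomial time. Neither bound can be
improved, even for simple polygons.
\end{theorem}

\mypara{The lower bound.}
The grid graph accounts for the term $\sqrt n$, so assume $\rho\geq2$. We use the example
from~\cite{BKMT}, in coordinates. Let $t:=\lfloor\rho/2\rfloor$, let $z(x)$ be the distance
from $x$ to the nearest odd integer, and let
\[
P:=\{(x,y): 0\leq x\leq2t,\ |y|\leq2t-z(x)\}.
\]
This polygon has $2t-2$ reflex vertices, $t$ upper teeth and $t$ lower teeth. Divide the $n$
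points as evenly as possible among the teeth, placing them on the vertical axis of each tooth
within distance $1/2$ of the tip. Points in different teeth on the same side do not see each
other. Points on opposite sides do, because the segment between them is steeper than the edges
of the teeth. Finally, scale $P$ to diameter~1.

The graph stays connected as long as both sides keep a point, so a balanced separator has
$\Omega(n)$ points. A clique meets at most two teeth and so has at most $2n/t$ points. Hence
the size is $\Omega(t)$. Since $\log(1+s)/s$ is decreasing, the weight is
$\Omega(t\log(1+n/t))$.

\mypara{The upper bound.}
Place a unit grid so that its lines avoid $Q$ and the vertices of~$P$, and its points
avoid~$\bd P$. A \emph{block} is a closed $2\times2$ square with corners at grid points.
A \emph{piece} is a connected component of $P\cap B$ for a block~$B$, where pieces of
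different blocks count as different. Every point of $Q$ and every vertex of $P$ lies in four
pieces, and every segment in $P$ of length at most~1 lies in some piece. The reflex vertices
of a piece are the reflex vertices of $P$ that it contains.

\begin{lemma}\label{le:piece}
The points of $Q$ in a piece with $j$ reflex vertices can be covered by $9(j+1)$ cliques.
\end{lemma}
\begin{proof}
From each reflex vertex in turn, cut along the angle bisector up to the boundary or an earlier
cut. This leaves at most $j+1$ parts, all convex. Also divide the block into nine squares of
side~$2/3$, which have diameter less than~1. Points in the same part and the same square form
a clique.
\end{proof}

\mypara{Step~1: Non-convex pieces.}
Put all points of $Q$ that lie in a non-convex piece into the separator. Such a piece has
$j\geq1$ reflex vertices, so it needs at most $18j$ cliques, and all of them together need at
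most~$72r$. After making the cliques disjoint we have $O(\rho)$ non-empty cliques with at most
$n$ points in total. By concavity their weight is $O(\rho\log(1+n/\rho))$.

\mypara{Step~2: Convex pieces.}
Let $\K$ be the family of convex pieces that contain a point of~$Q$. Give $K\in\K$ the cost
$c(K):=\lceil\log(|K\cap Q|+1)\rceil$, and let each remaining point put a unit of mass on one
piece that contains it. The intersection of $K$ with any block is convex, so it lies in a
single piece of that block. A block meets 25 blocks, itself included, and so $K$ meets at most
25 pieces. Using $c(K)c(K')\leq(c(K)^2+c(K')^2)/2$, we get
\[
W\leq25\sum_{K\in\K}c(K)^2=O\Big(\sum_{K\in\K}|K\cap Q|\Big)=O(n).
\]
Corollary~\ref{co:two}(ii) gives a set $S\subseteq\K$ of cost $O(\sqrt n)$. For each $K\in S$
we add the points of $K\cap Q$ to the separator. By Lemma~\ref{le:piece} they form at most
nine cliques, each of weight at most~$c(K)$. So this step adds size and weight $O(\sqrt n)$.

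Every piece that contains a surviving point belongs to $\K\setminus S$. If two surviving
points $p$ and $q$ are adjacent, then some piece contains~$pq$, and this piece meets the pieces
that carry the masses of $p$ and~$q$. So the masses of a surviving component lie in one
component of $\ig(\K)-S$, and there are at most $n/2$ of them. Only the at most $4n$ blocks
containing a point of $Q$ play a role, so the construction takes polynomial time.
Theorem~\ref{th:vis} follows.

\section{Concluding Remarks}
All four classes were handled by the two cuts of Lipton and Tarjan, applied to suitable
regions. We close with a by-product and a question.
\begin{itemize}
\item \textbf{String graphs.}
A string graph is the overlap graph of a family of regions in a planar graph. If we ignore
isolated nodes and use unit costs, Theorem~\ref{th:regions} gives the $O(\sqrt m)$ bound
of~\cite{Lee,DRSW} for string graphs without flows or embeddings. We can also run the three
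steps with $c\equiv\ell\equiv1$ and $k=\lceil\sqrt n\rceil$. Then Step~2 deletes at most $k$
nodes, and the nodes deleted in Step~3 lie in at most $9k$ closed neighborhoods. Hence string
graphs have balanced separators made of $O(\sqrt n)$ stars. Filtser~\etal~\cite{FKLL} obtain
$O(\sqrt{n\log n})$ stars for the larger classes that exclude an induced minor, to which our
planar argument does not apply.
\item \textbf{The exponent $2/3$.}
In Lemma~\ref{le:sparse} we pay for each object separately once the large cliques are gone.
Can the three paths be chosen so that the pseudo-disks or geodesic disks deleted along them
are covered by $O(\sqrt n)$ cliques?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABT}
B.~Aronov, M.~de~Berg, and L.~Theocharous.
A clique-based separator for intersection graphs of geodesic disks in $\mathbb R^2$.
\emph{Algorithmica}, 87(12):1997--2017, 2025.

\bibitem{BCE}
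N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, W.~Lochet, C.~Muller, and F.~Pirot.
Packing and covering balls in graphs excluding a minor.
\emph{Combinatorica}, 41:299--318, 2021.

\bibitem{CGP}
Z.-Z.~Chen, M.~Grigni, and C.~H.~Papadimitriou.
Map graphs.
\emph{J. ACM}, 49(2):127--138, 2002.

\bibitem{CS}
K.~L.~Clarkson and P.~W.~Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{DMMY}
C.~Dallard, M.~Milani\v{c}, A.~Munaro, and S.~Yang.
Layered tree-independence number and clique-based separators.
arXiv:2506.12424, 2025.

\bibitem{DRSW}
J.~Davies, P.~Rz\k{a}\.zewski, J.~Spalding-Jamieson, and B.~Walczak.
Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs.
arXiv:2610.23792, 2026.

\bibitem{BBKMZ}
M.~de~Berg, H.~L.~Bodlaender, S.~Kisfaludi-Bak, D.~Marx, and T.~C.~van der Zanden.
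A framework for Exponential-Time-Hypothesis-tight algorithms and lower bounds in geometric
intersection graphs.
\emph{SIAM J. Comput.}, 49:1291--1331, 2020.

\bibitem{BKMT}
M.~de~Berg, S.~Kisfaludi-Bak, M.~Monemizadeh, and L.~Theocharous.
Clique-based separators for geometric intersection graphs.
arXiv:2109.09874, 2021.

\bibitem{Dj}
H.~N.~Djidjev.
Partitioning planar graphs with vertex costs: Algorithms and applications.
\emph{Algorithmica}, 28(1):51--75, 2000.

\bibitem{FKLL}
A.~Filtser, N.~Karol, H.~Le, and F.~Lehner.
Induced-minor-free graphs admit a star-based separator of size $\tilde O(\sqrt n)$.
arXiv:2611.11513, 2026.

\bibitem{FP}
J.~Fox and J.~Pach.
A separator theorem for string graphs and its applications.
\emph{Combin. Probab. Comput.}, 19(3):371--390, 2010.

\bibitem{KLPS}
K.~Kedem, R.~Livne, J.~Pach, and M.~Sharir.
On the union of Jordan regions and collision-free translational motion amidst polygonal obstacles.
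\emph{Discrete Comput. Geom.}, 1:59--70, 1986.

\bibitem{Lee}
J.~R.~Lee.
Separators in region intersection graphs.
In \emph{Proc. 8th ITCS}, volume~67 of \emph{LIPIcs}, pages 1:1--1:8, 2017.

\bibitem{LT}
R.~J.~Lipton and R.~E.~Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J. Appl. Math.}, 36(2):177--189, 1979.

\bibitem{Mat}
J.~Matou\v{s}ek.
Near-optimal separators in string graphs.
\emph{Combin. Probab. Comput.}, 23(1):135--139, 2014.

\bibitem{Mun}
A.~Munaro.
Clique-dependent strongly sublinear treewidth and strongly sublinear tree-independence number.
arXiv:2609.24684, 2026.

\bibitem{PR}
E.~Pyrga and S.~Ray.
New existence proofs for $\varepsilon$-nets.
In \emph{Proc. 24th Symposium on Computational Geometry}, pages 199--207, 2008.

\bibitem{RR}
R.~Raman and S.~Ray.
Constructing planar support for non-piercing regions.
\emph{Discrete Comput. Geom.}, 64:1098--1122, 2020.

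\bibitem{Tho}
M.~Thorup.
Compact oracles for reachability and approximate distances in planar digraphs.
\emph{J. ACM}, 51(6):993--1024, 2004.

\end{thebibliography}
\end{document}
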